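\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\height}{\mathsf h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\caseheading}[2]{%
	\par\addvspace{0.5\baselineskip}%
	\noindent\textit{Case~#1. #2.}\enspace\ignorespaces
}
\title[The inverse theorem for $\mathsf{s}_p^*$]{A short proof of the inverse theorem for the zero-sum constant \(\mathsf{s}_p^*\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero-sum sequences, inverse zero-sum problems, cyclic groups, subsequence sums}
\begin{document}

\begin{abstract}
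Let $p$ be an odd prime. Lin recently determined the sequences of $2p$
integers coprime to $p$ in which no $p$ terms have a sum divisible by $p$
exactly once, and deduced that there is no such sequence of length $2p+1$.
We give a short, self-contained proof of both results. We split the sequence
into $p$ pairs and measure the subsequence sums of the differences modulo
$p^2$, counting each residue class modulo $p$ at most twice.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}, any $2p-1$
integers include $p$ whose sum is a multiple of the prime $p$. The theorem
gives no control over the power of $p$ that divides this sum. Work on cross
numbers led Gao, Hui, Jiang, Li and Wang \cite{GHJLW} to ask how many
integers are needed if that power is to be $p$ itself. We use the notation
of \cite{GJLLY} for the resulting constant.

\par\medskip
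\noindent\textbf{Definition.}
Given a prime $p$, the constant $\mathsf{s}_p^*$ is the least $l$ with the
following property: among any $l$ integers coprime to $p$, some $p$ have a
sum that is $0$ modulo $p$ and nonzero modulo $p^2$.

\medskip
For odd $p$, the bound $\mathsf{s}_p^*\ge2p+1$ was proved in \cite{GHJLW}
and conjectured there to be sharp. Gao, Jiang, Lei, Lin and Yang
\cite{GJLLY} obtained $\mathsf{s}_p^*\le3p-2$. Lin \cite{Lin} then settled
the conjecture by classifying the extremal sequences. For variants with other
lengths, composite moduli or higher rank, see Sun \cite{Sun}, Gao, Jiang and
Mu \cite{GJM}, and Li, Ling, Sun and Zhu \cite{LLSZ}.

Put $G=\mathbb Z/p^2\mathbb Z$, write $G^\times=G\setminus pG$ for its set
of units, and let $\pi\colon G\to C_p=\mathbb Z/p\mathbb Z$ be the reduction
map. A sequence $T$ over $G$ has length $|T|$, sum $\sigma(T)$ and termwise
reduction $\overline T$. As in \cite{Lin}, we say that a sequence of $2p$
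units is \emph{exceptional} if every $p$-term subsequence with sum in $pG$
has sum $0$. Our purpose is to give a simpler proof of the following two
results of Lin \cite[Theorem~1.1 and Corollary~1.2]{Lin}.

\begin{theorem}\label{thm:main}
For an odd prime $p$, the exceptional sequences over $G^\times$ are
precisely the following.
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
\item\label{item:one}
The sequences $AB$ with $\sigma(A)=\sigma(B)=0$, $\overline A=r^p$ and
$\overline B=t^p$, where $r\ne t$ are nonzero elements of $C_p$.
\item\label{item:two}
The sequences $a^{p-1}b^{p-1}xy$ in which $a$, $b$, $x$, $y$ and $a-b$ are
units and, for some integer $i$ with $1\le i\le p-2$,
$$
 x=-ia-(p-1-i)b,\qquad y=-(p-1-i)a-ib.
$$
Here $x=y$ is allowed.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:direct}
If $p$ is an odd prime, then $\mathsf{s}_p^*=2p+1$.
\end{corollary}

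The proof in \cite{Lin} is divided according to the largest multiplicity in
the sequence. It combines polynomial interpolation modulo $p^2$ and several
finite tables with theorems of Vosper, Savchev--Chen, Grynkiewicz,
Lev--Smeliansky and Ruzsa. Our proof needs none of these, and it quotes no
result from the literature. Its main tool is a count $\mu(Y)$ of the elements
of a set $Y\subseteq G$ in which each coset of $pG$ contributes at most two.
A short induction shows that if the subsequence sums of $n<p$ units have
$\mu<2n$, then they form an arithmetic progression. We apply this to the
differences that arise when an exceptional sequence is split into pairs.
Outside the case~(\ref{item:one}), an exchange of partners shows that the
sums cannot form a progression for every splitting. Any splitting for which
they do not forces two values of multiplicity $p-1$, and this gives the
case~(\ref{item:two}).

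Several ingredients have earlier sources. Splitting into pairs is the device
of the original proof in \cite{EGZ}. Proposition~\ref{prop:few} is an
analogue for $\mu$ of Lev's theorem on zero-sum free sequences with few
subsequence sums \cite[Theorem~2]{Lev}, which extends a theorem of Savchev
and Chen \cite{SC} and Yuan \cite{Yuan}. From \cite{SC,Lev} we take two
ideas: a term that adds only one new sum is essentially unique, and a term
that is not a difference of earlier sums doubles their number. The count
$\mu$ is a combinatorial counterpart of the polynomial
$T\prod_{a=1}^{p-1}(T-a)^2$ in \cite[Lemma~4.1]{Lin}, and locating $p$ times
a term inside a progression of sums is also the last step of
\cite[Section~6]{Lin}. The two easy propositions of Section~\ref{sec:easy}
are essentially Propositions~3.1 and~3.3 of \cite{Lin}, the first of which
builds on \cite[Lemma~3.4]{GHJLW}. We include their proofs. The new part is
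the argument of Sections~\ref{sec:count} and~\ref{sec:pairings}, which
replaces the remainder of Sections~3--6 of \cite{Lin}.

\section{Notation and preliminaries}

\subsection{Sequences and progressions}

Throughout, $p$ is an odd prime and $[u,v]$ is the set of integers from $u$
to $v$. Sequences are unordered and written multiplicatively, and $ST^{-1}$
is what remains of $S$ when a subsequence $T$ is removed. The set of values
of $S$ is $\supp(S)$, and the largest multiplicity is $\height(S)$. We write
$\Sigma_j(S)$ for the set of sums of $j$-term subsequences, and
$\Sigma^*(S)$ for the set of all subsequence sums, including the empty sum.
Thus a sequence $S$ of $2p$ units is exceptional when
\begin{equation}\label{eq:exc}
 \Sigma_p(S)\cap pG\subseteq\{0\}.
\end{equation}
A \emph{class} is a coset of $pG$, and $x\equiv y$ means $x-y\in pG$.

For a unit $d$, a \emph{$d$-progression} is a translate of
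$[0,K]d=\{0,d,\ldots,Kd\}$. Any $p$ consecutive terms of it lie in different
classes. Since $d$ generates $G$, a nonempty proper subset $A$ of $G$ is a
disjoint union of $|(A+d)\setminus A|$ maximal $d$-progressions. Hence
\begin{equation}\label{eq:runs}
 |(A+d)\setminus A|\le1\quad\Longrightarrow\quad
 A\text{ is a $d$-progression}.
\end{equation}
A $d$-progression $A$ with $2\le|A|\le p$ determines $d$ up to sign. Indeed,
$|A\cap(A+kd)|=\max\{0,|A|-|k|\}$ for $|k|<p^2/2$, and this equals $|A|-1$
only when $k=\pm1$.

Call a nonempty sequence $D=d_1\cdots d_n$ \emph{$d$-smooth} if
$d_i=\pm k_id$ for positive integers $k_1,\ldots,k_n$ whose subsequence sums
fill $[0,K]$, where $K=k_1+\cdots+k_n$. We call the $k_i$ the
\emph{coefficients} and $K$ the \emph{span}. A sequence is \emph{smooth} if
it is $d$-smooth for some unit $d$. Up to the signs, this is the usual notion
of a smooth or behaving sequence; compare \cite{SC}. The following properties
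of a $d$-smooth sequence are immediate.
\begin{enumerate}[label=\textup{(S\arabic*)},ref=S\arabic*]
\item\label{S1} The set $\Sigma^*(D)$ is a translate of $[0,K]d$.
\item\label{S2} Some coefficient is $1$, and none exceeds $K-n+1$.
We have $K\ge n$, with equality only if all terms are $\pm d$.
\item\label{S3} Appending a term $\pm kd$ with $1\le k\le K+1$ gives a
$d$-smooth sequence of span $K+k$.
\end{enumerate}

\subsection{Counting each class at most twice}\label{sec:count}

For $Y\subseteq G$, define
$$
 \mu(Y)=\sum_{C\in G/pG}\min\{2,|Y\cap C|\}.
$$
This quantity is monotone and invariant under translation. By (\ref{S1}), a
smooth sequence $D$ of span $K$ has $\mu(\Sigma^*(D))=\min\{2p,K+1\}$. Let
$U(Y)$ be the set of those elements of $Y$ that share their class with no
other element of $Y$. Clearly $|U(Y)|\le p$.

\begin{lemma}\label{lem:step}
Let $Z\subseteq G$ be nonempty, let $d$ be a unit, and put $Y=Z\cup(Z+d)$.
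If $\mu(Y)\le\mu(Z)+1$ and $\mu(Y)\le2p-2$, then $U(Y)$ is a
$d$-progression with at least two elements.
\end{lemma}

\begin{proof}
We use the fact that no nonempty proper set of classes is invariant under
translation by $d$.

\caseheading{1}{$Z$ misses some class}
Then $Y$ meets more classes than $Z$, which accounts for the whole permitted
increase of $\mu$. So $Y$ and $Z$ have the same set of classes containing at
least two of their elements. As $Z+d\subseteq Y$, this set of classes is
invariant under translation by $d$. It is proper, and therefore empty. Thus
$U(Y)=Y$ and $|Y|=\mu(Y)\le\mu(Z)+1=|Z|+1$. By \eqref{eq:runs}, $Z$ is a
$d$-progression, and $Y$ extends it by one term.

\caseheading{2}{$Z$ meets every class}
Now every class meets both $Z$ and $Z+d$, so
$$
 U(Y)=U(Z)\cap(U(Z)+d),\qquad
 |U(Y)|=2p-\mu(Y),\qquad |U(Z)|=2p-\mu(Z).
$$
The hypotheses give $|U(Y)|\ge2$ and $|U(Y)|\ge|U(Z)|-1$. By
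\eqref{eq:runs}, $U(Z)$ is a $d$-progression, and $U(Y)$ is obtained by
deleting its first term.
\end{proof}

\begin{proposition}\label{prop:few}
Let $D$ be a sequence of $n$ units, where $1\le n\le p-1$. If
$\mu(\Sigma^*(D))\le2n-1$, then $D$ is smooth, with span at most $2n-2$.
\end{proposition}

\begin{proof}
The bound on the span follows once $D$ is known to be smooth, which we prove
by induction on $n$. If all terms agree up to sign, in particular if $n=1$,
there is nothing to prove. Otherwise take terms $e\ne\pm f$ and put
$Y=\Sigma^*(D)$. The set $U(Y)$ cannot be both an $e$-progression and an
$f$-progression with at least two elements. By Lemma~\ref{lem:step}, the
removal of one of the two terms, say $f$, therefore lowers $\mu$ by at least
two. So $Z=\Sigma^*(Df^{-1})$ has $\mu(Z)\le2n-3$, and by induction
$Df^{-1}$ is $d$-smooth for some $d$, with span $K\ge n-1$.

Each of $Z$ and $Z+f$ contains $n$ elements lying in different classes. If
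the two sets were disjoint, we would have $\mu(Y)\ge2n$. Hence
$f\in Z-Z=[-K,K]d$. Since $f\ne0$, the sequence $D$ is $d$-smooth by
(\ref{S3}).
\end{proof}

\section{Noninjectivity and two large multiplicities}\label{sec:easy}

A sequence of length $2n$ with at most $n$ terms in each class can be split
into $n$ pairs whose differences are units. To do this, list the terms class
by class and match the $i$th with the $(i+n)$th. The sums formed by choosing
one term from each pair make up a translate of $\Sigma^*(D)$, where $D$ is
the sequence of differences.

\begin{proposition}\label{prop:collision}
Let $S$ be exceptional. Then $\height(S)\le p-1$. If $\pi$ is not injective
on $\supp(S)$, then $S$ is as in
Theorem~\ref{thm:main}\textup{(\ref{item:one})}.
\end{proposition}

\begin{proof}
The first assertion holds because $pa\in pG\setminus\{0\}$ for every unit
$a$. It follows that no class contains $p+1$ terms: any $p$ of them would
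have sum $0$, so all of them would be equal.

Let $x\ne x'$ be terms with $x\equiv x'$. We claim that $S(xx')^{-1}$ has
$p$ terms in one class. If not, split it into $p-1$ pairs with unit
differences. Each pair enlarges the set of classes met by the sums until all
classes are met. So some choice $W$ of one term from each pair has
$\sigma(W)\equiv-x$. Then \eqref{eq:exc} gives $\sigma(xW)=0=\sigma(x'W)$,
which is absurd.

Thus some class contains exactly $p$ terms, forming a subsequence $A$. Two
of these terms are different, and the claim applied to them yields a second
class with $p$ terms, forming a subsequence $B$. So $S=AB$, and
$\sigma(A)=\sigma(B)=0$ by \eqref{eq:exc}.
\end{proof}

\begin{proposition}\label{prop:double}
Every sequence in Theorem~\ref{thm:main}\textup{(\ref{item:two})} is
exceptional. Conversely, if $S=a^{p-1}b^{p-1}xy$ is exceptional,
$a\not\equiv b$, and neither $x$ nor $y$ is congruent to $a$ or $b$, then
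$S$ is as in Theorem~\ref{thm:main}\textup{(\ref{item:two})}.
\end{proposition}

\begin{proof}
Under the hypotheses of the converse, there is $i\in[0,p-1]$ with
$x+ia+(p-1-i)b\equiv0$. The values $i=0$ and $i=p-1$ would give $x\equiv b$
and $x\equiv a$, respectively. Treating $y$ in the same way and using
\eqref{eq:exc}, we obtain
\begin{equation}\label{eq:xy}
 x=-ia-(p-1-i)b,\qquad y=-ja-(p-1-j)b,\qquad i,j\in[1,p-2].
\end{equation}
It therefore suffices to show that a sequence $a^{p-1}b^{p-1}xy$ of units
with $a\not\equiv b$ and \eqref{eq:xy} is exceptional exactly when
$i+j=p-1$.

Consider a $p$-term subsequence that takes $k$ terms from $a^{p-1}$. If it
uses neither $x$ nor $y$, its sum is $pb+k(a-b)$ with $k\in[1,p-1]$. If it
uses just one of them, its sum is $(k-i)(a-b)$ or $(k-j)(a-b)$ with
$k\in[0,p-1]$. None of these sums lies in $pG\setminus\{0\}$. If it uses
both, its sum is
$$
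 (k-i-j)(a-b)-pb,\qquad k\in[0,p-2].
$$
When $i+j=p-1$, this is never in $pG$. Otherwise one of $k=i+j$ and
$k=i+j-p$ is available, and gives the sum $-pb$ or $-pa$ in
$pG\setminus\{0\}$.
\end{proof}

\section{Pairings and their differences}\label{sec:pairings}

In this section $p\ge5$, the sequence $S$ is exceptional, and $\pi$ is
injective on $\supp(S)$. A \emph{pairing} is a splitting of $S$ into $p$
pairs, each consisting of two different values. Its differences are units,
and a pairing exists because $\height(S)\le p-1$. For a collection $\cQ$ of
pairs, let $Y(\cQ)$ be the set of sums formed by choosing one term from each
pair. We call $\cQ$ smooth or $d$-smooth if its sequence of differences is.

\begin{lemma}\label{lem:rest}
Let $\cP$ be a pairing, let $\cQ$ consist of $n$ of its pairs, where
$1\le n\le p-1$, and let $X$ be the sequence of the other $2(p-n)$ terms.
\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*]
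\item\label{item:rich}
If $\mu(\Sigma_{p-n}(X))>2(p-n)$, then $\cQ$ is smooth with span at most
$2n-2$. This applies whenever $n=p-2$ and the four terms of $X$ are
different.
\item\label{item:absorb}
If $\cQ$ is $d$-smooth with span $K\ge p-1$, then $\cP$ is $d$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $A=Y(\cQ)$ and $B=\Sigma_{p-n}(X)$, so that
$A+B\subseteq\Sigma_p(S)$. If a class $C$ meets $A$ and the class $-C$ meets
$B$, then both intersections are singletons by \eqref{eq:exc}. Summing over
$C$ gives $\mu(A)+\mu(B)\le2p$. Hence $\mu(A)\le2n-1$, and
Proposition~\ref{prop:few} applies.

Now let $X=wxyz$ have four different terms. Two of the six sums of two terms
can be congruent only if they come from complementary pairs. This happens at
most once, since $w+x\equiv y+z$ and $w+y\equiv x+z$ would give
$2x\equiv2y$. So $\Sigma_2(X)$ meets at least five classes.

(ii) The set $Y(\cQ)$ meets every class. Take a pair $\{x,x'\}$ outside
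$\cQ$, and let $w$ be a sum of one term from each further pair outside
$\cQ$. The sets $Y(\cQ)+w+x$ and $Y(\cQ)+w+x'$ lie in $\Sigma_p(S)$ and meet
$pG$, so both contain $0$. Hence $x-x'\in[-K,K]d$. By (\ref{S3}), all the
pairs outside $\cQ$ can be appended in turn.
\end{proof}

\begin{proposition}\label{prop:exists}
Some pairing of $S$ is not smooth.
\end{proposition}

\begin{proof}
Suppose that every pairing is smooth. The span of a pairing $\cP$ is at most
$2p-2$, since $Y(\cP)$ contains at most one element of $pG$. It is thus equal
to $|Y(\cP)|-1$, and by (\ref{S2}) all coefficients are at most $p-1$. Choose
$\cP$ with the largest span, and let it be $d$-smooth. Write its pairs as
$\{x_i,x_i+k_id\}$, where the $k_i$ are the coefficients, and put
$I_i=x_i+[0,k_i]d$.

\medskip\noindent\emph{Any two of the progressions $I_i$ meet.}
We may assume that the two pairs concerned form a set $X$ of four different
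values. By Lemma~\ref{lem:rest}(\ref{item:rich}), the collection $\cQ$ of
the other $p-2$ pairs is $g$-smooth for some $g$, with span $L\le2p-6$ and
hence with coefficients at most $p-3$.

Each of the three ways of splitting $X$ into two pairs extends $\cQ$ to a
pairing, which is $d'$-smooth for some $d'$. For $\cP$ itself we take $d'=d$.
Since $\pm g$ is a difference of $\cQ$, we have $g=\pm\kappa d'$ with
$1\le\kappa\le p-1$. If a pair of $\cQ$ has coefficient $\ell$ for $g$ and
coefficient $k$ for $d'$, then $p^2$ divides $k-\kappa\ell$ or
$k+\kappa\ell$. As $0<k+\kappa\ell<p^2$, we get $k=\kappa\ell\ge\kappa$.
The bound on the span now gives $\kappa(p-2)+2\le2p-2$. So $\kappa\le2$, and
$\kappa=2$ forces both pairs from $X$ to have coefficient $1$. Put $h=g/2$.
Each splitting of $X$ is then of one of two types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d'=\pm g$, and both differences have the form $jh$ with $j$ even and
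$|j|\le2p-2$;
\item both differences have the form $jh$ with $j=\pm1$.
\end{enumerate}
Any two elements of $X$ are partners in one of the splittings. Fixing
$x\in X$, we can therefore write
$$
 X=\{x+c_1h,\ldots,x+c_4h\},\qquad -(2p-2)\le c_1<c_2<c_3<c_4\le2p-2.
$$
Because $3(2p-2)<p^2$, each integer $j$ above equals the corresponding
difference of the $c_i$ in $\mathbb Z$, and not merely modulo $p^2$.

Name the splittings $12|34$, $13|24$ and $14|23$ according to the indices
they match. The last two are of type (a), since $c_3-c_1$ and $c_4-c_1$
exceed $1$. So all the $c_i$ have the same parity, and $12|34$ is of type (a)
as well. In particular $d=\pm g$. The pairings given by $13|24$ and $14|23$
have span $L+\frac12(c_3+c_4-c_1-c_2)$, while the one given by $12|34$ has
the smaller span $L+\frac12(c_2+c_4-c_1-c_3)$. By maximality, $\cP$ uses
$13|24$ or $14|23$. In either case both progressions contain $x+c_2h$, as
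required.

\medskip\noindent\emph{A common point.}
We have $\sum_i|I_i|\le3p-2<p^2$, so some element of $G$ lies in no $I_i$.
Cutting the cycle $0,d,2d,\ldots$ at that element turns the $I_i$ into
pairwise intersecting intervals on a line. The largest of their left
endpoints, say $t$, lies in all of them. Write $t=x_i+j_id$ with
$0\le j_i\le k_i$ for each $i\in[1,p]$. Since $\cP$ is $d$-smooth,
$$
 pt=\sum_{i=1}^px_i+\Bigl(\sum_{i=1}^pj_i\Bigr)d
 \in Y(\cP)\subseteq\Sigma_p(S).
$$
But $t$ is a term of $S$ and hence a unit, so $pt\in pG\setminus\{0\}$. This
contradicts \eqref{eq:exc}.
\end{proof}

\begin{proposition}\label{prop:shape}
If $S$ has a pairing $\cP$ that is not smooth, then two values occur $p-1$
times in $S$.
\end{proposition}

\begin{proof}
Call two pairs disjoint if they have no value in common.

\caseheading{1}{$\cP$ contains disjoint pairs $E$ and $F$}
By Lemma~\ref{lem:rest}(\ref{item:rich}), the collection $\cQ$ of the other
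$p-2$ pairs is $d$-smooth for some $d$. Its span is at most $p-2$ by
Lemma~\ref{lem:rest}(\ref{item:absorb}), so all its differences are $\pm d$.
Neither $E$ nor $F$ has difference $\pm d$ or $\pm2d$. Otherwise, appending
that pair to $\cQ$ would give a $d$-smooth collection of span at least $p-1$,
and $\cP$ would be smooth.

By the same reasoning, the removal of any two disjoint pairs from $\cP$
leaves differences that all agree up to sign. If the two pairs removed are
not $E$ and $F$, then one of $E,F$ remains, and so does a pair of $\cQ$,
because $p-2\ge3$. Their differences do not agree up to sign. Hence $E$ and
$F$ are the only two disjoint pairs in $\cP$.

In particular, each pair of $\cQ$ consists of a value from $E$ and a value
from $F$. If two pairs of $\cQ$ were different as sets, they would share
exactly one value. Their other two values would differ by $\pm2d$ and would
make up $E$ or $F$, which is impossible. So all pairs of $\cQ$ are equal to
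one set $\{a,b\}$, with $a\in E$ and $b\in F$. Both $a$ and $b$ occur $p-1$
times.

\caseheading{2}{No two pairs of $\cP$ are disjoint}
No value lies in all $p$ pairs. Starting from a pair $\{a,b\}$, we find a
pair $\{b,c\}$ that avoids $a$, and a pair that avoids $b$, which must be
$\{a,c\}$. Every pair of $\cP$ meets these three, so it is of one of these
three kinds. The differences are $e=a-b$, $f=b-c$ and $e+f$. If two of them
agreed up to sign, the three would be $\pm d,\pm d,\pm2d$ for some $d$, and
$\cP$ would be smooth by (\ref{S3}).

Thus $\pm e,\pm f,\pm(e+f)$ are six different units. No class contains three
of them, for that would require $e\equiv f$ and $2e\equiv\pm e$, whereas
$p\ge5$. Remove one pair of each kind from $\cP$, and let $\cQ$ be the
remaining $p-3$ pairs. The removed terms form $X=a^2b^2c^2$, and
$$
 \Sigma_3(X)\supseteq(a+b+c)+\{0,\pm e,\pm f,\pm(e+f)\}.
$$
So $\mu(\Sigma_3(X))\ge7$, and by Lemma~\ref{lem:rest}(\ref{item:rich}),
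$\cQ$ is $d$-smooth for some $d$, with span $K$.

Suppose that $\cQ$ contains pairs of two kinds. Then it contains a pair with
coefficient $1$ and a pair of another kind with some coefficient $k$, so
$K\ge k+1$. The third kind has difference $\pm(k+1)d$ or $\pm(k-1)d$. By
(\ref{S3}), all three removed pairs can be appended to $\cQ$, and $\cP$ is
smooth, a contradiction. Hence all pairs of $\cQ$ are of one kind, and the
two values in these pairs occur $(p-3)+2=p-1$ times each.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be exceptional. By Proposition~\ref{prop:collision},
$\height(S)\le p-1$, and $S$ is as in~(\ref{item:one}) unless $\pi$ is
injective on $\supp(S)$. In the injective case $S$ has at most $p-1$ values,
so $2p\le(p-1)^2$ and $p\ge5$. Propositions~\ref{prop:exists}
and~\ref{prop:shape} then give $S=a^{p-1}b^{p-1}xy$ with $a\ne b$ and
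$x,y\notin\{a,b\}$. By injectivity and Proposition~\ref{prop:double}, $S$ is
as in~(\ref{item:two}).

For the converse, the sequences in~(\ref{item:two}) are exceptional by
Proposition~\ref{prop:double}. Let $AB$ be as in~(\ref{item:one}). The sum
of $j$ terms of $A$ and $p-j$ terms of $B$ reduces to $j(r-t)$ modulo $p$.
It lies in $pG$ only if $j=0$ or $j=p$, and then it is $\sigma(B)=0$ or
$\sigma(A)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:direct}]
The sequence $1^{p-1}(1-p)(-1)^{p-1}(p-1)$ from \cite{GHJLW} is of
type~(\ref{item:one}), so $\mathsf{s}_p^*>2p$.

Both types of sequence in Theorem~\ref{thm:main} have total sum $0$. Suppose
that a sequence $W$ of $2p+1$ units satisfies
$\Sigma_p(W)\cap pG\subseteq\{0\}$. For every term $w$, the sequence
$Ww^{-1}$ is exceptional, and hence $w=\sigma(W)$. So all terms of $W$ are
equal, and $pw\in\Sigma_p(W)$ is a nonzero element of $pG$. This
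contradiction shows that $\mathsf{s}_p^*\le2p+1$.
\end{proof}

\section*{Declaration of generative AI and AI-assisted technologies}
The argument and the text of this paper were produced by a large language
model. The proofs do not rely on any computer calculation.

\end{document}
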